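# An elementary proof of the classification of indecomposable racks of order p²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graña classified the indecomposable racks of order $p^2$. His proof, and the shorter one of Bianco and Bonatto, rest on a theorem about conjugacy classes of prime power size, which was proved using either the classification of finite simple groups or modular character theory. We give a short proof that avoids this theorem and quotes no result about racks. It uses Sylow's theorems, basic facts on $p$-groups and permutation groups, and the eigenvalues of one integer matrix.

## 1. Introduction

A *rack* is a set $X$ with an operation $\triangleright$ such that every map $s_x\colon y\mapsto x\triangleright y$ is an automorphism of $(X,\triangleright)$. It is a *quandle* if $x\triangleright x=x$ for all $x$. All racks here are finite and nonempty. Put
$$G=G(X)=\langle s_x : x\in X\rangle,\qquad D=D(X)=\langle s_xs_y^{-1} : x,y\in X\rangle .$$
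The rack is *indecomposable* if $G$ is transitive on $X$.

**Theorem** (Graña [G]). *Let $p$ be a prime. Up to isomorphism, the indecomposable racks of order $p^2$ are the following.*

| | $X$ | $x\triangleright y$ | parameters |
|---|---|---|---|
| 1 | $\mathbb F_p^2$ | $((1-\alpha)x_1+\alpha y_1,\ (1-\beta)x_2+\beta y_2)$ | $\alpha,\beta\in\mathbb F_p\setminus\{0,1\}$ |
| 2 | $\mathbb F_p^2$ | $((1-\alpha)x_1+\alpha y_1,\ (1-\alpha)x_2+\alpha y_2+y_1-x_1)$ | $\alpha\in\mathbb F_p\setminus\{0,1\}$ |
| 3 | $\mathbb F_{p^2}$ | $(1-\alpha)x+\alpha y$ | $\alpha\in\mathbb F_{p^2}\setminus\mathbb F_p$ |
| 4 | $\mathbb Z_{p^2}$ | $(1-\alpha)x+\alpha y$ | $\alpha\in\mathbb Z_{p^2}$, $\alpha\not\equiv0,1 \pmod p$ |
| 5 | $\mathbb Z_{p^2}$ | $y+1$ | |
| 6 | $\mathbb F_p^2$ | $((1-\alpha)x_1+\alpha y_1,\ y_2+1)$ | $\alpha\in\mathbb F_p\setminus\{0,1\}$ |

*The only repetitions are $(\alpha,\beta)\sim(\beta,\alpha)$ in row 1 and $\alpha\sim\alpha^p$ in row 3. There are $2p^2-2p-2$ isomorphism classes, of which $2p^2-3p-1$ are quandles.*

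### Previous proofs

The proofs known to me depend on the following result.

> $(*)$ If a finite group is generated by a conjugacy class of size $p^a$, then it is cyclic modulo a normal $p$-subgroup.

Etingof, Guralnick and Soloviev [EGS, Appendix] proved $(*)$ using the classification of finite simple groups. They remark that they found no elementary proof of the case they needed, a class of size $p$. The classification can be replaced by Kazarin's solvability theorem [K], which uses modular characters. Hulpke, Stanovský and Vojtěchovský [HSV] use Kazarin's theorem for quandles of prime order.

Graña combines $(*)$ with the prime order case [EGS], results on simple quandles and extensions [AG], a nonabelian cohomology computation, and calculations in the two nonabelian groups of order $p^3$.

The shortest earlier proof I know is that of Bianco and Bonatto [BB, §4], which treats quandles. It removes Graña's calculations. It still takes as input that $D$ is a $p$-group, which is the quandle form of $(*)$, and it uses commutator theory for quandle congruences.

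### What is new

The proof below covers the whole theorem, treats all primes alike, and does not use $(*)$ or any of the other ingredients just listed. Its main step is Proposition 3, which handles primitive $G$ in degrees $p$ and $p^2$ together. The imprimitive case then follows from a short lemma on central extensions.

Several ideas are borrowed, and are reproved where they are used.

- Lemma 1(a) is the "derived subgroup lemma" of [BB], where it is also used for the $p^2$ case.
- For quandles, Lemma 1(b) and Lemma 2 are standard [HSV, AG].
- Step 2 of Proposition 3 combines the integrality argument from Burnside's $p^aq^b$ theorem with the Burnside–Schur method of regular abelian subgroups (see [W]).
- The link between quandles without proper subquandles and Frobenius groups, which underlies Step 3, is known; compare [V, B].

### Conventions

We use the following textbook facts freely. The orbits of a normal subgroup of a transitive group form an invariant partition, so they have equal size. A transitive abelian permutation group is regular. In a transitive group of $p$-power degree, every Sylow $p$-subgroup is transitive. A group that is cyclic modulo a central subgroup is abelian.

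We write $H'$ for the derived subgroup of $H$, and $H_e$ for the stabilizer of a point $e$.

## 2. Racks with abelian D

Let $X$ be an indecomposable rack. Fix $e\in X$ and put $s=s_e$. For every automorphism $g$ of $X$,
$$g s_xg^{-1}=s_{gx}. \tag{1}$$
Hence $D$ is normal in $G=D\langle s\rangle$, and $G_e$ centralizes $s$. Also
$$G=\langle P,s_x\rangle\quad\text{for every transitive subgroup } P\le G \text{ and every } x\in X. \tag{2}$$

Define $\sigma(x)=x\triangleright x$. This map commutes with $G$. Its image is therefore $G$-invariant, so $\sigma$ is a permutation, and all its cycles have the same length $k$. Taking $g=s_x$ in (1) gives $s_{\sigma x}=s_x$.

Since $s^je=\sigma^je$ for all $j$, the group $D\langle\sigma\rangle$ is transitive. The rack is a quandle exactly when $k=1$, and in that case $D$ is transitive.

Let $A$ be a finite abelian group and $f$ an automorphism of $A$ with $1-f$ bijective. Write $X(A,f,k)$ for the rack on $A\times\mathbb Z_k$ given by
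$$(a,i)\triangleright(b,j)=\big((1-f)a+fb,\ j+1\big).$$

**Lemma 1.** *(a) $D_e\le C_D(s)\le D'$.*

*(b) If $D$ is abelian, then $X\cong X(D,f,k)$, where $f(d)=sds^{-1}$.*

*Proof.* (a) Since $G=D\langle s\rangle$, every $s_x$ has the form $dsd^{-1}$ with $d\in D$. So $D$ is generated by the elements $dsd^{-1}s^{-1}=d\,f(d)^{-1}$. Thus $1-f$ is surjective on the finite abelian group $D/D'$, and hence injective. Every element fixed by $f$ therefore lies in $D'$. The first inclusion follows from (1).

(b) By (a), $1-f$ is bijective and $D\cap\langle\sigma\rangle\le C_D(s)=1$. So $D\times\langle\sigma\rangle$ is a transitive abelian group, and it is regular. Thus $(a,i)\mapsto a\sigma^ie$ is a bijection $D\times\mathbb Z_k\to X$. It is an isomorphism because
$$(a\sigma^ie)\triangleright(b\sigma^je)=asa^{-1}b\,\sigma^je=a\,f(a^{-1}b)\,\sigma^{j+1}e.\qquad\square$$

**Lemma 2.** *The rack $X(A,f,k)$ is indecomposable. Two such racks are isomorphic if and only if they have the same $k$ and isomorphic pairs $(A,f)$.*

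*Proof.* The map $s_{(a,i)}s_{(a',i')}^{-1}$ is translation by $((1-f)(a-a'),0)$. So $D$ is the group of translations by $A$. Each $s_x$ adds $1$ to the second coordinate, so $G$ is transitive. The data can be recovered from the rack: $A\cong D$, conjugation by any $s_x$ induces $f$, and $k$ is the order of $\sigma$. Conversely, isomorphic data clearly give isomorphic racks. $\square$

It remains essentially to show that $D$ is abelian when $|X|=p^2$.

## 3. The primitive case

**Proposition 3.** *Let $X$ be a quandle of order $n\in\{p,p^2\}$ on which $G$ is primitive. Then $|D|$ divides $n$. In particular, $D$ is abelian.*

*Proof.* Let $P$ be any Sylow $p$-subgroup of $G$. It is transitive.

**Step 1. $P$ is regular, and hence abelian.**

This is clear if $n=p$. Let $n=p^2$ and suppose $P_e\ne1$. Choose $Q$ with $P_e<Q<P$. Both indices are $p$, so $P_e\trianglelefteq Q\trianglelefteq P$. The $Q$-orbits form a $P$-invariant partition into $p$ sets of size $p$. On each of these sets $P_e$ is trivial or transitive, and on $Qe$ it is trivial.

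Suppose $P_e$ fixed a point $ge$ with $g\in P\setminus Q$. Then $P_e=P_{ge}=gP_eg^{-1}$ would be normal in $\langle Q,g\rangle=P$, and so trivial. Thus the $Q$-orbits are precisely the fixed point set of $P_e$ and the nontrivial orbits of $P_e$.

Since $s$ centralizes $P_e$, it preserves this partition. So does $G=\langle P,s\rangle$, contradicting primitivity.

**Step 2. For each $y\in X$, the map $x\mapsto x\triangleright y$ is bijective.**

Let $\mathbb CX$ be the vector space with orthonormal basis $X$, and consider the operator
$$M=\sum_{x\in X}s_x .$$
Its matrix has integer entries, and we must show that they all equal $1$.

By (1), $M$ commutes with $G$. Define $a_x\in P$ by $a_xe=s_xe$, and note that $a_e=1$. The operators $M$ and $\sum_x a_x$ commute with $P$ and agree on $e$, so they are equal.

For each character $\psi\colon P\to\mathbb C^\times$, put $v_\psi=\sum_{a\in P}\psi(a)^{-1}\,ae$. These vectors form a basis, and $av_\psi=\psi(a)v_\psi$ for $a\in P$. Therefore
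$$Mv_\psi=\lambda_\psi v_\psi,\qquad \lambda_\psi=\sum_{x\in X}\psi(a_x).$$
Clearly $\lambda_1=n$. It suffices to prove that $\lambda_\psi=0$ for $\psi\neq1$. Then $M=\sum_{a\in P}a$, which is the all-ones matrix.

First,
$$|\lambda_\psi|<n\qquad\text{for }\psi\ne1. \tag{3}$$
Otherwise, since $\psi(a_e)=1$, we would have $\lambda_\psi=n$. Then $v_\psi$ would be the average of the vectors $s_xv_\psi$, all of the same length as $v_\psi$. So $v_\psi$ would be fixed by every $s_x$, and hence by $P$, forcing $\psi=1$.

Fix $\psi\ne1$. Put $\lambda=\lambda_\psi$, and let $d$ be the dimension of the $\lambda$-eigenspace of $M$. The Galois conjugates of $\lambda$ are the numbers $\lambda_{\psi^j}$ with $p\nmid j$.

*We claim that $p\nmid d$.* Let $T$ be the set of characters $\varphi$ for which $\lambda_\varphi$ is conjugate to $\lambda$. By (3), $1\notin T$. We note two divisibilities.

- Conjugate eigenvalues of an integer matrix have equal multiplicity, so $d$ divides $|T|$.
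- The set $T$ is closed under $\varphi\mapsto\varphi^j$ for $p\nmid j$. The orbits of these maps on nontrivial characters have size $p-1$ or $p(p-1)$, so $p-1$ divides $|T|$.

Suppose $p\mid d$. Then $|T|$ is a positive multiple of $p(p-1)$ smaller than $n$. This forces $n=p^2$ and $|T|=p^2-p$. The $p-1$ nontrivial characters outside $T$ then form a single orbit of size $p-1$. So the complement of $T$ is a group $\langle\theta\rangle$ of order $p$.

The span of the $v_\varphi$ with $\varphi\in\langle\theta\rangle$ is a sum of full eigenspaces of $M$, so it is $G$-invariant. It consists of the vectors whose coordinates are constant on each orbit of $\ker\theta$. Hence $G$ permutes these $p$ orbits of size $p$. This contradicts primitivity and proves the claim.

The $\lambda$-eigenspace is $G$-invariant, and the $s_x$ are conjugate in $G$. So they all have the same trace $\tau$ on it, and $\tau$ is an algebraic integer. Taking the trace of $M$ on this eigenspace gives
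$$d\lambda=n\tau .$$
Write $1=ud+wn$ with $u,w\in\mathbb Z$. Then $\lambda/n=u\tau+w\lambda$ is an algebraic integer. By (3), all its conjugates have absolute value less than $1$. Its norm is thus an integer of absolute value less than $1$, so $\lambda=0$. This completes Step 2.

In particular, distinct maps $s_x$ and $s_y$ agree at no point. Equivalently,
$$s_xs_y^{-1}\text{ has no fixed point on }X\text{ when }x\ne y. \tag{4}$$

**Step 3. Some $s_x$ normalizes a nontrivial $p$-subgroup of $G$.**

Choose $Y\subseteq X$ minimal among the subsets that are closed under $\triangleright$ and have at least two elements. Put $m=|Y|$ and $U=\langle s_y:y\in Y\rangle\le G$. The group $U$ preserves $Y$, and it is transitive on $Y$ by Step 2. Let $Z$ be the kernel of this action. By (1), $Z$ is central in $U$.

The fixed points of an automorphism are closed under $\triangleright$. By minimality, a nonidentity element of $\bar U=U/Z$ therefore fixes at most one point of $Y$. So exactly $m(|\bar U|/m-1)=|\bar U|-m$ nonidentity elements have a fixed point. Let $\bar N$ be the set of the remaining $m$ elements: the identity and the elements with no fixed point on $Y$.

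For any $y\in Y$, the $m$ elements $Zs_xs_y^{-1}$ with $x\in Y$ lie in $\bar N$ by (4). They are distinct, since they send $y$ to the distinct points $x\triangleright y$. So the preimage of $\bar N$ in $U$ is
$$N=\bigcup_{x\in Y}Zs_xs_y^{-1}\qquad\text{for every }y\in Y. \tag{5}$$
As $(s_xs_y^{-1})(s_{x'}s_y^{-1})^{-1}=s_xs_{x'}^{-1}$, the set $N$ is a subgroup. It is normal in $U$ by the definition of $\bar N$.

Let $r$ be a prime dividing $m=|N:Z|$, and let $R$ be a Sylow $r$-subgroup of $N$. Take $y\in Y$. Since $s_yRs_y^{-1}$ is conjugate to $R$ in $N$, some element of $Ns_y$ normalizes $R$. By (5), that element lies in $Zs_x$ for some $x\in Y$. Since $Z$ is central in $U$, the map $s_x$ itself normalizes $R$.

Choose $g\in R\setminus Z$. Then $gx\ne x$, and
$$s_{gx}s_x^{-1}=g\,(s_xg^{-1}s_x^{-1})\in R .$$
By (4), this element of $r$-power order has no fixed point on $X$. Hence $r$ divides $n$, so $r=p$.

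**Conclusion.** Choose the Sylow subgroup $P$ to contain $R$. Since $P$ is abelian, $R$ is normal in $\langle P,s_x\rangle$, which is $G$ by (2). By primitivity, $R$ is transitive. So $D$ is generated by the elements $s_{gx}s_x^{-1}$ with $g\in R$, and these lie in $R$. Thus $D\le P$, and $|P|=n$. $\square$

## 4. The general case

**Lemma 4.** *Let $Y$ be a quandle of order $p$ with a transitive automorphism group. Let $(t_y)_{y\in Y}$ be elements of a group $H$ satisfying $t_xt_yt_x^{-1}=t_{x\triangleright y}$. Then $\langle t_xt_y^{-1}:x,y\in Y\rangle$ is abelian.*

*Proof.* By (1), $G(Y)$ is normal in $\operatorname{Aut}(Y)$. It is therefore trivial or transitive, and in the second case it is primitive because the degree is prime. By Proposition 3, $D(Y)$ is cyclic in either case.

Let $\Gamma\le H\times G(Y)$ be generated by the elements $\gamma_y=(t_y,s_y)$. Conjugation by $(t,g)\in\Gamma$ sends $\gamma_y$ to $\gamma_{gy}$, since this holds for the generators. So the projection $\Gamma\to G(Y)$ has central kernel. Hence $\langle\gamma_x\gamma_y^{-1}:x,y\in Y\rangle$ is cyclic modulo a central subgroup, and is abelian. Now project to $H$. $\square$

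**Proposition 5.** *If $X$ is an indecomposable rack of order $p^2$, then $D$ is abelian.*

*Proof.* The cycles of $\sigma$ have a common length $k\in\{1,p,p^2\}$, and $s_x$ depends only on the cycle $[x]$ containing $x$.

If $k=p^2$, then $D=1$.

If $k=p$, the cycles form an indecomposable quandle of order $p$ under $[x]\triangleright[y]=[x\triangleright y]$. Apply Lemma 4 with $t_{[x]}=s_x$.

Let $k=1$, so that $X$ is a quandle. By Proposition 3, we may assume that $G$ preserves a partition $\mathcal B$ into $p$ blocks of size $p$. Let $K$ be the kernel of the action of $G$ on $\mathcal B$.

A Sylow $p$-subgroup $P$ is transitive on $X$ and induces a regular group of order $p$ on $\mathcal B$. So $P\cap K$ is the stabilizer in $P$ of each block. It follows that $K$ is transitive on each block. If $x$ and $y$ lie in the same block, write $x=gy$ with $g\in K$. Then
$$s_xs_y^{-1}=g\,(s_yg^{-1}s_y^{-1})\in K.$$
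Thus $\triangleright$ makes $\mathcal B$ an indecomposable quandle of order $p$.

Each block $B$ is also a quandle, since $s_x$ fixes $x$, and $K$ acts transitively on it by automorphisms. By Lemma 4, the group
$$L_B=\langle s_xs_y^{-1}:x,y\in B\rangle\le K$$
is abelian. By (1), it is normal in $K$. On every block it therefore induces either the trivial group or a regular group of order $p$. So $L_B$ is a normal $p$-subgroup of $K$. The product $L$ of all the $L_B$ is then a $p$-group. It lies in $D$ and is normal in $G$.

The coset $s_xL$ depends only on the block of $x$. Lemma 4, applied to $\mathcal B$ and these cosets, shows that $D/L$ is abelian. So $D'\le L$ is a $p$-group. By Lemma 1(a), $|D:D'|$ divides $|D:D_e|=p^2$. Hence $D$ is a $p$-group of order at least $p^2$.

Take a normal subgroup $E$ of index $p^2$ in $D$. The quotient is abelian, so $D_e\le D'\le E$. Comparing indices gives $D_e=E$. A normal point stabilizer in a transitive permutation group is trivial. So $|D|=p^2$, and $D$ is abelian. $\square$

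## 5. Proof of the theorem

By Proposition 5 and Lemmas 1 and 2, the isomorphism classes of indecomposable racks of order $p^2$ correspond bijectively to the isomorphism classes of triples $(A,f,k)$ with $|A|k=p^2$ and both $f$ and $1-f$ invertible. We list the triples.

If $k=p^2$, then $A=0$. This is row 5, with one class.

If $k=p$, then $A=\mathbb F_p$ and $f$ is multiplication by some $\alpha\ne0,1$. This is row 6, with $p-2$ classes.

If $k=1$ and $A=\mathbb Z_{p^2}$, then $f$ is multiplication by some $\alpha\not\equiv0,1\pmod p$. Distinct values of $\alpha$ give nonisomorphic pairs because $\operatorname{Aut}(A)$ is abelian. This is row 4, with $p(p-2)$ classes.

If $k=1$ and $A=\mathbb F_p^2$, we need the conjugacy classes of $\mathrm{GL}_2(\mathbb F_p)$ without eigenvalue $1$. There are three kinds.

- The diagonalizable classes are determined by the unordered pair of eigenvalues $\alpha,\beta$. This is row 1, with $(p-1)(p-2)/2$ classes.
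- The Jordan blocks $f(y_1,y_2)=(\alpha y_1,\alpha y_2+y_1)$ are determined by $\alpha$. This is row 2, with $p-2$ classes.
- A class with irreducible characteristic polynomial is represented by multiplication by a root $\alpha$ on $\mathbb F_{p^2}$, and is determined by $\{\alpha,\alpha^p\}$. This is row 3, with $p(p-1)/2$ classes.

The quandles are the racks with $k=1$, and they form $2p^2-3p-1$ classes. Rows 5 and 6 add $p-1$ more, for a total of $2p^2-2p-2$. $\blacksquare$
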